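\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ec}{\mathcal{E}_{\rm cell}}
\newcommand{\Dz}{D_{\rm z}}
\newcommand{\Dxy}{D_{\rm xy}}
\newcommand{\te}{\tau_{\rm e}}
\newcommand{\half}{\tfrac12}
\newtheorem{lemma}{Lemma}

\title{Transport of a Long Polymer through Net-like Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an ideal lattice polymer of $N$ bonds near a two-dimensional net which it cannot cut. For this model Yoon and Deutsch predicted a penetration time $N^{5/2}$ and a permeability $N^{-2}$. We prove matching upper and lower bounds directly from the microscopic moves. An entangled chain does escape in a mean time of order $N^{5/2}$, but the permeability is of order $N^{-2}\ln N$. In a stack of membranes with spacing $d\ge N^{1/2}$, the perpendicular diffusion constant is of order $\min(N^{-1},\,dN^{-2}\ln N)$. Hopping across a membrane is therefore faster than escaping from it, by a factor $\ln N$, and isotropic Rouse diffusion sets in at $d\sim N/\ln N$ rather than at $d\sim N$.
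\end{abstract}

\section{Introduction}

A net of crosslinked strands can sort dissolved polymers by length even when it occupies no volume. A chain which threads several holes must slide through all of them in order to move, and this is slower for a longer chain.

Yoon and Deutsch~\cite{YD} studied this effect in a lattice model, by scaling arguments and simulation. A typical entangled chain crosses the net about $N^{1/2}$ times, and reptation theory~\cite{dG} then gives a relaxation time $N^{5/2}$. They identified this with the time needed to penetrate the net and deduced a permeability $P\sim N^{-2}$.

The closest later work is by Lee and Obukhov~\cite{LO}. They observed that conformations which cross a porous membrane once are the most mobile, while those which cross it many times may have much greater weight, and they asked which dominate the transport. This competition is the origin of the logarithm below, and the idea is theirs. Only the abstract of their paper was available to us. Their analysis may well contain a logarithm, so we claim no priority for the heuristic argument. Other work concerns a single pore~\cite{SP,CKK,Panja} or the statics of a chain at a porous wall~\cite{HG}. We know of no proof of the order of the permeability, or of the escape time, in a model with many holes.

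Here we prove the following for the model of~\cite{YD}, with no assumption of a tube or of local equilibrium. Let $\te$ be the mean escape time of an entangled chain, and let $\Dz$ be the diffusion constant perpendicular to a stack with spacing $d$. Then, for all large $N$,
\begin{align}
P&\asymp N^{-2}\ln N, \label{resP}\\
\Dz&\asymp\min\{N^{-1},\ dN^{-2}\ln N\}\qquad(d\ge\sqrt N), \label{resD}\\
\te&\asymp N^{5/2}. \label{resT}
\end{align}
The sign $\asymp$ means that the ratio of the two sides lies between positive constants independent of $N$ and $d$. Such constants are written $c$ and $C$.

The proofs are variational, as were the bounds of Pr\"ahofer and Spohn for the repton model~\cite{PS}. The exchange of monomers between two long strands resembles the motion of a condensate in the zero-range process, which has been treated in a similar way~\cite{BL,AGL}.

Section~\ref{model} defines the model and the three quantities. In section~\ref{slide} we bound the friction of a chain sliding through many holes. Section~\ref{perm} treats the permeability, section~\ref{stack} the stack, and section~\ref{escape} the escape time. Section~\ref{concl} collects the results and their limitations.

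\section{The Model}\label{model}

The monomers $0,\dots,N$ occupy sites of $\mathbb Z^2\times(\mathbb Z+\half)$, without excluded volume. They have heights $z_0,\dots,z_N$ and are joined by unit bonds $s_1,\dots,s_N$. The membrane is a unit square net in the plane $z=0$. A bond through this plane passes through the center of a hole and is called a \emph{crossing}. We use the moves of~\cite{YD,EE} in continuous time.
\begin{itemize}
\item[I] Two adjacent perpendicular bonds are exchanged at rate 1, unless one of them is a crossing.
\item[II] A kink (two adjacent opposite bonds) or an end bond is turned into each of the six directions at rate $1/6$.
\end{itemize}

We identify conformations $\eta$ which differ by a horizontal translation, and give every walk of $n$ bonds the weight $\mu=6^{-n}$. This is equilibrium at unit concentration, per unit area. We write $\mu[F]=\sum_\eta\mu(\eta)F(\eta)$. Let $K$ be the number of crossings. The chain is \emph{entangled} if $K\ge1$ and \emph{free} otherwise. The free conformations above and below the membrane form the sets $A_+$ and $A_-$.

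\subsection{Transport coefficients}

The rates $w(\eta,\eta')$ are symmetric, and the Dirichlet form is
\[
\E(f)=\half\sum_{\eta,\eta'}\mu(\eta)w(\eta,\eta')\,[f(\eta)-f(\eta')]^2 .
\]
The permeability is the steady flux per unit area when $A_+$ and $A_-$ are held in equilibrium at concentrations which differ by one. The escape time is the mean time to become free, starting from equilibrium conditioned on $K\ge1$. The standard variational principles for reversible Markov chains~\cite{LP,AF} give
\begin{align}
P&=\min\{\E(f):\ f=1\text{ on }A_+,\ f=0\text{ on }A_-\},\label{varP}\\
\te\,\mu[K\ge1]&=\max\{\mu[f]^2/\E(f):\ f=0\text{ on }A_+\cup A_-\}.\label{varT}
\end{align}

In a stack the membranes lie at the multiples of an integer $d$. With $Z$ the height of the center of mass, $\Dz=\lim\langle(Z(t)-Z(0))^2\rangle/2t$ in equilibrium. Let $\Ec$ be the Dirichlet form of the stack, summed over $0<z_0(\eta)<d$. Then~\cite{Spohn}
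\begin{equation}\label{varD}
\Dz=d\,\min\{\Ec(f):\ f(\eta+de_z)=f(\eta)+1\}.
\end{equation}

\subsection{Statistics of the crossings}

It will be useful to confine the chain to $|z|<H$, where $H=\lceil\sqrt N\rceil$ or $H=\infty$. We call the planes $z=0,\pm H$ \emph{walls}. Let $p_n(x,y)=p_n(y,x)$ be the probability that a random walk goes from height $x$ to height $y$ in $n$ steps without crossing a wall.

We use two standard facts~\cite{LL}. A walk started at bounded distance from a plane avoids crossing it for $n$ steps with probability $\asymp(n+1)^{-1/2}$. No height has probability above $C(n+1)^{-1/2}$ after $n$ steps. Cutting the walk into two or three nearly equal parts, we obtain for $x,x'$ within distance 4 of a wall, and any $y$,
\begin{equation}\label{kern}
\sum_y p_n(x,y)\le\frac{C}{(n+1)^{1/2}},\quad
p_n(x,y)\le\frac{C}{n+1},\quad
p_n(x,x')\le\frac{C}{(n+1)^{3/2}} .
\end{equation}

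Removing $k\ge1$ crossings leaves $k+1$ \emph{pieces}: two \emph{tails} and $k-1$ \emph{loops}. A free chain is a single piece. The side of monomer 0 and the numbers of bonds $n_0,\dots,n_k$ in the pieces form the \emph{pattern}. For $H=\infty$ put
\[
q(n)=\sum_yp_n(\half,y)\asymp(n+1)^{-1/2},\qquad \phi(n)=\tfrac16p_n(\half,\half).
\]
Then $\phi$ is the probability distribution of the length of a loop, and $\sum_{n'\ge n}\phi(n')=q(n)$. The conformations with given $n_0,\dots,n_k$ have total weight
\begin{equation}\label{pattern}
\tfrac13\,q(n_0)\,\phi(n_1)\cdots\phi(n_{k-1})\,q(n_k).
\end{equation}
Each bond is a crossing with weight $1/3$, so
\begin{equation}\label{weights}
\mu[K]=N/3,\qquad \mu[K\ge1]=\tfrac13\sum_{n<N}q(n)\asymp\sqrt N .
\end{equation}
Finally, for every $m$,
\begin{equation}\label{conv}
\sum_{n+n'=m}(n+1)^{-1/2}(n'+1)^{-1/2}\le C .
\end{equation}
Thus the sum over the two tails in (\ref{pattern}) costs only a constant. What remains is an average over $k-1$ \emph{independent} loops.

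\section{Sliding of a chain through a membrane}\label{slide}

A chain can advance by passing a kink from one end to the other. Done literally, this takes of order $N$ moves. We show that the effective friction is much smaller: it is bounded by the number of crossings, plus a small contribution from the tails.

A \emph{step} is a walk of $N+2$ bonds. We read it as a transition from the conformation $\eta$ made of its first $N$ bonds to the conformation $\eta'$ made of its last $N$. The $N-2$ common bonds form the \emph{core} $\omega$. Given a finite measure $\nu$ on steps, let $g(\omega)\mu(\omega)$ be the measure of those with core $\omega$. Let $\E_H$ be the part of $\E$ which comes from moves within $|z|<H$.

\begin{lemma}\label{lemslide}
Suppose that all steps of $\nu$ lie in $|z|<H$, and that for cores in this region:
\begin{itemize}
\item[(i)] $g$ depends only on the pattern and the two end heights;
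\item[(ii)] $g\le G_k$ on cores with $k$ crossings, $k\ge0$;
\item[(iii)] $g=0$ on cores without crossings which start at $|z|>2\sqrt N$.
\end{itemize}
Then for every $f$,
\begin{equation}\label{sliding}
\Big(\int[f(\eta)-f(\eta')]\,d\nu\Big)^2\le C\E_H(f)
\Big[G_0^2N^{5/6}+\sum_{k\ge1}G_k^2\,(k+N^{1/3})\,e^{-ck/\sqrt N}\Big].
\end{equation}
\end{lemma}

The rest of this section is the proof. We write the integral as a sum of terms $\mu(\eta)J(\eta,\eta')[f(\eta)-f(\eta')]$ over allowed moves within $|z|<H$. By the Cauchy--Schwarz inequality its square is at most $C\E_H(f)\sum\mu J^2$. We call $\sum\mu J^2$ the \emph{cost} of the current $J$. Each move will receive a bounded number of contributions, so their costs may be added, up to a constant factor.

\subsection{Moving a kink}

Let $\omega^i$ be the core with the horizontal kink $(e_x,-e_x)$ inserted at its monomer $i$. An end move and a kink move turn $\eta$ into $\omega^0$, and two such moves turn $\omega^{N-2}$ into $\eta'$. These cost at most $C\mu[g^2]$. It remains to carry the kink from $\omega^0$ to $\omega^{N-2}$, with weight $g(\omega)\mu(\omega)$.

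The kink can pass any bond $s$, including a crossing, in two kink moves:
\[
(e_x,-e_x,s)\to(s,-s,s)\to(s,e_x,-e_x).
\]
We call this a \emph{slide}. It visits only heights which the core already visits. Each slide used for $\omega$ costs at most $C\mu(\omega)g(\omega)^2$.

Cut each piece of the core, of $n$ bonds say, into \emph{blocks} at its monomers $i^4$ and $n-i^4$, for the integers $i\ge0$ with $i^4\le n/2$. There are at most $C(n+1)^{1/4}$ blocks. A block containing monomer $j$ has length
\begin{equation}\label{blocks}
\ell\le Cm_j^{3/4},\qquad m_j=1+\min(j,n-j).
\end{equation}
A block is \emph{clear} if its distance from the walls exceeds 1. We use slides at the crossings and in all blocks which are not clear.

\subsection{Splitting a kink}

In a clear block of $\ell$ bonds we first turn the kink into $(e,-e)$, with $e$ uniformly random, and then let its two bonds travel separately. Let $(i,i')$ denote the state in which $e$ follows the first $i$ bonds of the block and $-e$ follows the first $i'$, where $0\le i\le i'\le\ell$.

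Raising $i$ or $i'$ by one exchanges two adjacent bonds. This is a move of type I, the reversal of a kink, or no change. The monomers between the two marked bonds are displaced by $e$ and the others are not displaced. Since the block is clear, no wall is crossed and every exchange is allowed. At $(\ell,\ell)$ we turn the kink back to $(e_x,-e_x)$. The two turns cost no more than a slide, up to a constant.

We choose the route at random, a standard way to build currents of low cost~\cite{LP}. Take $\lambda$ uniform in $[0,\half]$ and follow
\[
(i,i')=(\lfloor\lambda t\rfloor,\ t-\lfloor\lambda t\rfloor),\qquad t=0,\dots,\ell .
\]
Then continue to $(\ell,\ell)$ along the mirror image of this route under $(i,i')\mapsto(\ell-i',\ell-i)$.

Let $\theta_{jl}$ be the probability that the route moves a marked bond from place $j$ to place $j+1$ of the chain while the other marked bond is at place $l$. In the first half of the route, the possible moves at stage $t$ have probabilities which sum to one and are each at most $3/(t+1)$. The second half is symmetric. Also, each marked bond leaves a given place at most once. Therefore
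\begin{equation}\label{theta}
\sum_{j,l}\theta_{jl}^2\le C\ln(\ell+1),\qquad \sum_l\theta_{jl}\le2 .
\end{equation}

Now fix a pattern of the core, with $k$ crossings, and one of its blocks. Let $\tilde g$ equal $g$ on the cores with this pattern in which the block is clear, and zero elsewhere. The conformations visited by the routes lie in $|z|<H$ and have the same pattern, except that the chosen block and its piece are longer by two bonds. Let $\eta^j$ be $\eta$ with bonds $j$ and $j+1$ exchanged. Summing over cores, directions and routes gives a current from $\eta$ to $\eta^j$ equal to
\[
J_j(\eta)=6\sum_l\theta_{jl}\,\mathbf 1\{s_l=-s_j\}\;\tilde g(\eta\text{ with bonds }j,l\text{ deleted}).
\]
Only the net current $J_j(\eta)-J_j(\eta^j)$ matters. By (\ref{theta}) it is at most $12G_k$ in absolute value.

Suppose that the lengthened block of $\eta$ is at distance greater than 4 from the walls. An exchange shifts a height by at most 2, and deleting two opposite bonds shifts heights by at most 1. So every core occurring in $J_j(\eta)$ or $J_j(\eta^j)$ has a clear block. All these cores have the same pattern and end heights, and by (i) they share one value $g_*\le G_k$. The net current is then $6g_*Y_j$, where
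\begin{equation}\label{Y}
Y_j=\sum_l\theta_{jl}\big(\mathbf 1\{s_l=-s_j\}-\mathbf 1\{s_l=-s_{j+1}\}\big).
\end{equation}
The cancellation in this sum is what reduces the friction.

A given exchange receives current from boundedly many patterns and blocks. Indeed, the pattern of the core is recovered by shortening the piece in which the exchange occurs, and the lengthened blocks have bounded overlap.

\subsection{Total cost}

Apart from a factor $CG_k^2$, a piece is charged 1, plus 1 for each block, plus $\ell$ for each block within distance 4 of a wall, plus $\sum_jY_j^2$ for each block. The charges for split kinks are evaluated on the lengthened piece, which changes the estimates below only by constants.

By (\ref{kern}) and (iii), the pieces of $n$ bonds have total weight at most $CW_n$, where
\[
W_n=(n+1)^{-3/2},\quad(n+1)^{-1/2},\quad(n+1)^{1/2}
\]
for a loop, a tail and a free core respectively. In the last case $n=N-2$. We claim that the sum of weight times charge is at most
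\begin{equation}\label{charge}
C(n+1)^{1/3}W_n .
\end{equation}
This is clear for the unit charges.

For the blocks near a wall, sum over the monomer $j$ which is near it. By (\ref{kern}) and (\ref{blocks}) the total is at most
\[
C\sum_{j=0}^n m_j^{3/4}\,(j+1)^{-a}\,(n-j+1)^{-a'}\le C(n+1)^{1/4}W_n .
\]
Here each exponent $a,a'$ is $3/2$ for an end attached to a crossing and $1/2$ for a free end.

For the last charge, first let the bonds be independent and uniform. Given $s_j$ and $s_{j+1}$, the terms of (\ref{Y}) are independent, centered and bounded by $\theta_{jl}$. Hoeffding's inequality~\cite{Hoef} gives
\[
Y_j^2\le20\ln(n+2)\sum_l\theta_{jl}^2
\]
except with probability $2(n+2)^{-10}$. When this holds for all $j$, the charge of the whole piece is at most $C(n+1)^{1/4}\ln^2(n+2)$, by (\ref{theta}). Since $|Y_j|\le2$, the exceptions contribute at most $C(n+2)^{-9}$ per starting height. There is one starting height for a loop or a tail (the attached end), and there are $O(\sqrt N)$ for a free core. This proves (\ref{charge}).

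Free cores thus cost at most $CG_0^2N^{5/6}$. For $k\ge1$ we insert (\ref{charge}) into (\ref{pattern}), one piece at a time, and sum over the tails by (\ref{conv}). A charged tail gives a factor $CN^{1/3}$. Each of the $k-1$ choices of a charged loop gives $C\sum_n(n+1)^{-7/6}\le C$. Every uncharged loop gives $\sum_{n\le N}\phi(n)\le1-c/\sqrt N$. The result is (\ref{sliding}). \hfill$\square$

\section{Permeability of a single membrane}\label{perm}

We begin with a heuristic argument, which is not used in the proof. Each value of $K$ up to $\sqrt N$ carries a weight of order one. A chain with $k$ crossings has friction $k$, and needs a time $N^2k$ to pass $N$ monomers through them. Adding these channels in parallel gives
\[
P\sim\sum_{k\le\sqrt N}\frac1{N^2k}\sim\frac{\ln N}{N^2}.
\]
Keeping only the typical values $k\sim\sqrt N$ gives the estimate of~\cite{YD}. We now prove (\ref{resP}).

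\subsection{Lower bound}\label{lower}

Take $H=\lceil\sqrt N\rceil$. We construct a long random track and slide the chain along it. The track has three independent parts.
\begin{itemize}
\item A \emph{bridge}: a uniformly random walk of $3N$ bonds from height $H-\half$ to height $\half$, within $0<z<H$.
\item A \emph{tangle} of $T$ bonds, which begins and ends with a downward crossing.
\item A second bridge, with the law of the first shifted down by $H$.
\end{itemize}
The number $k$ of crossings in the tangle is odd and lies in $[N^{1/3},N^{2/5}]$. It is chosen with probability
\[
\alpha_k=\frac1{k\Lambda},\qquad\Lambda\asymp\ln N,
\]
and we set $\alpha_k=0$ for other $k$. Given $k$, the $k-1$ loops are independent loops conditioned on three events: $T\le N/2$, the tangle lies in $|z|<H$, and $T+N$ is even.

The first two events fail with probability at most $Ck/\sqrt N\to0$. The third has probability at least $1/9$, since $\phi(0)=1/6$ and $\phi(1)=1/9$. Thus the conditioning multiplies probabilities by at most a constant.

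The normalization of a bridge is $\beta=p_{3N}(H-\half,\half)$. Diagonalizing the walk in the slab gives
\[
\beta=\frac2{H+1}\sum_{j=1}^H(-1)^{j+1}\sin^2\!\frac{\pi j}{H+1}\,
\Big(1-\tfrac23\sin^2\!\frac{\pi j}{2H+2}\Big)^{3N}.
\]
By dominated convergence $H^3\beta\to2\pi^2\sum_j(-1)^{j+1}j^2e^{-\pi^2j^2/2}>0$. Hence $\beta\ge cN^{-3/2}$.

Start the chain on the middle third of the first bridge. Advance it two bonds at a time until it lies on the middle third of the second, which is possible because $3N+T$ is even. Let $\nu$ count the steps made, averaged over the track. If $\rho$ is the law of the initial conformation, the sum over steps telescopes:
\begin{equation}\label{tele}
\int[f(\eta)-f(\eta')]\,d\nu=F(0)-F(-H),\qquad
F(u)=\sum_\eta\rho(\eta)f(\eta+ue_z).
\end{equation}

The probability of an admissible track depends only on its pattern. Replacing a core by another in $|z|<H$ with the same pattern and end heights therefore preserves this probability, and (i) holds. Condition (iii) is automatic.

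To bound $g$, note that at least $N$ bonds of the track precede each core and at least $N$ follow it. If such an outer part lies within one bridge, its total weight is at most $C/N$ by (\ref{kern}). The tangle is shorter than a core, so there are three cases.
\begin{enumerate}
\item The core contains the whole tangle. Its pattern fixes its position on the track. The contribution to $g$ is at most $C\alpha_k(N\beta)^{-2}\le CN\alpha_k$.
\item The core contains only one end of the tangle, say the first crossing. Its position is again fixed. The preceding part gives $C/(N\beta)$. The sum over $k$ and over the remainder of the track gives at most $C$, being a sum of probabilities. The contribution is at most $C\sqrt N$.
\item The core lies within a bridge, say the first. The preceding part gives $C/(N\beta)$. The rest of the bridge, summed over the position of the core, gives at most $\sum_np_n(z,\half)\le6$, since one sixth of this sum is the probability of leaving the slab at the bottom. The contribution is again at most $C\sqrt N$.
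\end{enumerate}

We may therefore take $G_k=C(N\alpha_k+\sqrt N)$ for $0\le k\le N^{2/5}$, and $G_k=0$ beyond. The bracket in (\ref{sliding}) is at most
\[
C\Big[N^{11/6}+N^{9/5}+N^2\sum_kk\alpha_k^2\Big]\le\frac{CN^2}{\ln N},
\]
because $\sum_kk\alpha_k^2=1/\Lambda$. Thus for every $f$,
\begin{equation}\label{cross}
[F(0)-F(-H)]^2\le\frac{CN^2}{\ln N}\,\E_H(f).
\end{equation}
For $f$ as in (\ref{varP}) the left side is 1. Hence $P\ge cN^{-2}\ln N$.

\subsection{Upper bound}\label{upper}

We describe the entanglements by reduced words, as is usual for a chain among obstacles~\cite{KN}. List the holes crossed between monomer 0 and monomer $i$, and repeatedly delete pairs of equal adjacent entries. The result is the \emph{label} $v_i$.

Reduced words are the vertices of a tree, in which two words are adjacent if one extends the other by a letter. The vertices belong alternately to the upper and the lower side. The distance $L(i,i')$ between $v_i$ and $v_{i'}$ is the reduced length of the list of holes between the two monomers. Our trial functions depend only on these distances and on the sides.

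A move of type I involves no crossing and changes no label. A move of type II matters only if the moving monomer changes side. In that case its label moves along one edge of the tree while the others stay fixed, up to a change of root. In one of the two conformations, that edge corresponds to a crossing attached to the monomer. So for any such trial function
\begin{equation}\label{Ecross}
\E(f)\le\mu\Big[\sum_{\text{crossings}}\ \sum_{\text{its two monomers}}(\Delta f)^2\Big],
\end{equation}
where $\Delta f$ is the change when that monomer is pulled back across the membrane. It is zero if no move can do this.

Let $m(v)$ be the fraction of monomers with label $v$. Let $M_r=M_r(v)$ be the fraction at distances $1,\dots,r$ from $v$. Let $K_r=K_r(v)$ be the number of crossings with both monomers within distance $r$ of $v$.

\begin{lemma}\label{lemmom}
For $1\le r\le R$,
\begin{align}
\mu\Big[\sum_vm(v)K_r\Big]&\le Cr\sqrt N,\label{ma}\\
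\mu\Big[\sum_vm(v)K_rM_r\Big]&\le Cr^2,\label{mb}\\
\mu\Big[\sum_vm(v)K_rM_r(M_R-M_r)\Big]&\le Cr^2R/\sqrt N.\label{mc}
\end{align}
\end{lemma}

We postpone the proof to section~\ref{moments}. Let $R$ be the power of two with $R\le\sqrt N/\ln N<2R$, and let $r$ run over $1,2,4,\dots,R$. Let $\chi_r(x)$ be 0 for $x\le r/2$, 1 for $x\ge r$, and linear in between. For a vertex $v$ define
\[
h_r=\sum_{v'}m(v')\,\chi_r({\rm dist}(v,v')),\qquad u_r=h_r-h_{2r}\ge0,
\]
\[
X=\sum_{r<R}(u_r-\delta)_+,\qquad\delta=\frac1{8\log_2R}.
\]
Thus $u_r$ is a smoothed mass at distance about $r$ from $v$. Let $\Phi(x)$ be 1 for $x\le1/16$, 0 for $x\ge1/8$, and linear in between. The trial function is
\begin{equation}\label{trial}
f_0=\sum_{v\text{ on the upper side}}\Psi_v,\qquad\Psi_v=\Phi(X)\,\Phi(h_R).
\end{equation}

If $m(v)=1$ then $\Psi_v=1$. If $m(v)\le\half$ then $\Psi_v=0$, because
\[
X+h_R\ge h_1-\tfrac18=1-m(v)-\tfrac18\ge\tfrac38 .
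\]
So $f_0$ is admissible in (\ref{varP}). In one move at most two of the $\Psi_v$ change, and each of these has $m(v)\ge2/5$ both before and after.

Move one monomer along an edge of the tree. Then $|\Delta h_R|\le C/(NR)$, and $\Delta h_R=0$ unless the edge is within distance $R$ of $v$. Likewise $|\Delta u_r|\le C/(Nr)$, and $\Delta u_r=0$ unless the edge is within distance $2r$. At most three of the $u_r$ change.

The change of $u_r$ affects $\Phi(X)$ only if $u_r\ge\delta/2$ and $X\ge1/20$. Since $u_r\le M_{2r}$ and $X\le M_R$, this requires $M_{2r}\ge\delta/2$ and $M_R\ge1/20$. Distinguishing whether or not $M_{2r}\ge1/40$, we bound the indicator of this event by
\[
40M_{2r}+\frac{80}\delta M_{2r}(M_R-M_{2r}).
\]
Inserting these estimates in (\ref{Ecross}) and using Lemma~\ref{lemmom},
\begin{align}
N^2\E(f_0)&\le C\mu\Big[\sum_vm(v)\Big\{\frac{K_R}{R^2}
+\sum_{r<R}\frac{K_{2r}M_{2r}}{r^2}\Big(1+\frac{M_R-M_{2r}}\delta\Big)\Big\}\Big]\nonumber\\
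&\le C\Big\{\frac{\sqrt N}R+\Big(1+\frac R{\delta\sqrt N}\Big)\log_2R\Big\}\le C\ln N.\label{Ef0}
\end{align}
This is the upper bound in (\ref{resP}).

\subsection{Proof of Lemma~\ref{lemmom}}\label{moments}

Follow an infinite random walk from any point. Let $L_j$ be the distance of its label from a fixed vertex after $j$ crossings. Each crossing raises this distance by one, except that at most one particular hole lowers it by one.

The probability that the next crossing uses a given hole is at most one sixth of the expected number of visits to the site facing that hole. On the cubic lattice this number is at most $1.516\ldots<2$. Hence, whatever the past,
\begin{equation}\label{drift}
{\rm Prob}(L_{j+1}=L_j-1)\le\tfrac13 .
\end{equation}
It follows that $\langle2^{-L_j/2}\rangle\le(2\sqrt2/3)^j$. For $r\ge1$ we get
\begin{equation}\label{trans}
{\rm Prob}(L_j\le r)\le\min\{1,2^{r/2}(2\sqrt2/3)^j\}\le Ce^{-cj/r},
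\quad\big\|\#\{j:L_j\le r\}\big\|_3\le Cr,
\end{equation}
the second bound by Minkowski's inequality.

These bounds apply to a sequence of independent loops read in either direction. They survive, with a larger $C$, if one prescribed loop has a different law, since only one factor in the exponential moment changes.

The left side of (\ref{ma}) is the average over monomers $i$ of $\mu[K_r(v_i)]$. The two parts of the chain leaving monomer $i$ are random walks. By (\ref{weights}), each has a crossing with weight at most $C\sqrt N$. From its first crossing onward, each contributes at most $Cr$ on average, by (\ref{trans}). This proves (\ref{ma}).

The left side of (\ref{mb}) is the average over pairs $i,i'$ of
\[
\mu\big[K_r(v_i)\,\mathbf 1\{1\le L(i,i')\le r\}\big].
\]
Condition on the stretch of chain between the two monomers. By (\ref{trans}) the outer parts contribute at most $Cr$ to the conditional mean of $K_r$.

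If the stretch has $k\ge1$ crossings, then $L(i,i')$ and the stretch's own contribution to $K_r$ depend only on its $k-1$ complete loops. By (\ref{pattern}) and (\ref{conv}) we may treat these loops as independent, at the price of a constant. The Cauchy--Schwarz inequality and (\ref{trans}) bound the term by $Cre^{-ck/r}$. Summing over $k$ gives (\ref{mb}).

The left side of (\ref{mc}) is
\[
(N+1)^{-3}\sum_{i,i',i''}\mu\big[K_r(v_i)\,\mathbf 1\{1\le L(i,i')\le r<L(i,i'')\le R\}\big].
\]
The three labels are distinct. So the middle one of the three monomers lies in a complete loop of the stretch between the other two.

Fix the order of the three along the chain and the indices of the two outer ones. Fix also the numbers $k'$ and $k''$ of crossings from $i$ to $i'$ and from $i$ to $i''$. These determine the number of loops in the stretch and which of them contains the middle monomer. Summing over the position of that monomer reweights its loop, of $n$ bonds, by $n+1$. The total reweighted mass is
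\[
\sum_{n\le N}(n+1)\phi(n)\le C\sqrt N .
\]

We treat the outer parts and the two tails of the stretch as before. This leaves independent loops, one of which has an exceptional law. Reading outward from $i$ and using H\"older's inequality with (\ref{trans}), we bound the term by
\[
C\sqrt N\;r\,e^{-ck'/r}e^{-ck''/R}.
\]
The sum over $k',k''$ is at most $C\sqrt N\,r^2R$. There are six orders and at most $(N+1)^2$ outer pairs, which gives (\ref{mc}). \hfill$\square$

\section{Diffusion through a stack of membranes}\label{stack}

We now prove (\ref{resD}). It says that the resistance $d/\Dz$ of one period is of order $Nd+N^2/\ln N$, that of the solvent and the membrane in series.

\subsection{Upper bound}

First take $f=Z/d$ in (\ref{varD}). A move changes $Z$ by at most $2/(N+1)$ and the total rate is at most $N+1$. Hence $\Dz\le2/(N+1)$.

Next let $f_n(\eta)=f_0(\eta-nde_z)$ be the function (\ref{trial}) for the $n$th membrane, and take
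\[
f=\sum_{n\ge0}f_n-\sum_{n<0}(1-f_n).
\]
Only finitely many terms are nonzero, and $f(\eta+de_z)=f(\eta)+1$. A move changes $f_n$ only if a monomer passes through the $n$th membrane. For $d\ge2$ it therefore changes at most one term. Every move allowed in the stack is allowed for a single membrane, so $\Ec(f)\le\E(f_0)$. By (\ref{Ef0}),
\[
\Dz\le CdN^{-2}\ln N\qquad\text{for all }d\ge2 .
\]

\subsection{Lower bound}

Let $d\ge H=\lceil\sqrt N\rceil$, let $f$ be admissible in (\ref{varD}), and define $F$ by (\ref{tele}). Then
\begin{equation}\label{series}
1=[F(0)-F(-H)]+[F(d-H)-F(0)].
\end{equation}
The moves in $\E_H$ are allowed in the stack and lie within two periods. By (\ref{cross}), the square of the first bracket is at most $C\Ec(f)N^2/\ln N$.

The second bracket describes a rigid translation between two membranes. A conformation can be raised by one unit as follows.
\begin{enumerate}
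\item Turn the first bond into $-e_z$, and carry it to the far end by exchanges. This shifts the other $N-1$ bonds by $e_z$.
\item Turn it into $e_x$, and carry it back. This shifts them by $e_x$.
\item Restore its original direction.
\end{enumerate}
This takes at most $2N+1$ moves. It visits only heights of the initial and final conformations, so no membrane is crossed. Each move occurs in the sequences of boundedly many conformations.

In the translation from $u=0$ to $u=d-H$, the conformation $\eta$ is raised with total weight $I(\eta)\mu(\eta)$, where
\[
I(\eta)=\sum_{u=0}^{d-H-1}\rho(\eta-ue_z)/\mu(\eta).
\]
By (\ref{kern}), $\rho/\mu\le CN^{-2}/\beta\le CN^{-1/2}$. At most $H$ terms are nonzero, so $I\le C$. Also $I$ vanishes outside a set of weight $d$. The cost is therefore at most $CNd$, and the square of the second bracket is at most $CNd\,\Ec(f)$.

Equation (\ref{series}) now gives
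\[
\Ec(f)\ge\frac c{Nd+N^2/\ln N},
\]
which completes the proof of (\ref{resD}).

The parallel diffusion constant follows in the same way. It is $\Dxy=d^{-1}\min\Ec(f)$, where $f$ is the $x$-coordinate of the center of mass plus a function invariant under the translations of the stack. The coordinate alone gives $\Dxy\le C/N$. With $e_x$ in place of $e_z$, the sequence above translates a conformation by $2e_x$. Apply it to all conformations lying between two given adjacent membranes, whose weight is $\asymp d$ for $d\ge\sqrt N$. This gives $d^2\le CNd\,\Ec(f)$, and hence $\Dxy\asymp1/N$.

\section{Escape time of an entangled chain}\label{escape}

It remains to prove (\ref{resT}). By (\ref{weights}), we must show that the maximum in (\ref{varT}) is of order $N^3$.

For the lower bound take $f=\sum_{i<i'}L(i,i')$, which vanishes on free conformations. A move changes it by at most $N$. Equations (\ref{Ecross}) and (\ref{weights}) give $\E(f)\le2N^3/3$.

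To estimate $\mu[f]$, consider the stretch of $n=i'-i$ bonds between two monomers. Let it have $\kappa$ crossings, and extend it to an infinite walk. Measure $L_j$ from $v_i$. By (\ref{drift}), $L_j-j/3$ is a submartingale, and $\kappa+1$ is a bounded stopping time for it. Also $L(i,i')\ge L_{\kappa+1}-1$. Optional stopping, applied from the first crossing of the stretch, gives
\[
\mu[L(i,i')]\ge\tfrac13\mu[\kappa]-\mu[\kappa\ge1]\ge n/9-C\sqrt n .
\]
Thus $\mu[f]\ge cN^3$, and $\mu[f]^2/\E(f)\ge cN^3$.

For the upper bound let $f$ vanish on free conformations. Extend $\mu$ to walks which are infinite in both directions. This measure is invariant under shifts along the walk. Let $\eta_t$ be the conformation formed by bonds $t+1,\dots,t+N$.

Write $f(\eta_0)$ as the telescoping sum of $f(\eta_t)-f(\eta_{t+2})$ over $t=0,2,4,\dots$, stopped at the first free $\eta_t$. Shifting each term back to the origin gives
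\[
\mu[f]=\mu\big[U\,(f(\eta_0)-f(\eta_2))\big],
\]
where $U$ is the length of the initial run of entangled conformations in $\eta_0,\eta_{-2},\eta_{-4},\dots$.

This has the form treated in Lemma~\ref{lemslide}, with $H=\infty$ and with $g$ the conditional mean of $U$ given the core. That mean depends only on the pattern of the core and the height of its first monomer, so (i) holds. If the core has no crossing, $g$ vanishes unless this monomer is within distance 2 of the membrane, so (iii) holds.

From any starting point, bonds $N+1,\dots,2N+1$ of a random walk contain no crossing with probability at least $c$. Indeed, after $N$ steps the walk is at distance at least $c\sqrt N$ from the membrane with probability at least $\half$, and from there it avoids the membrane with probability at least $c$. Such a stretch contains a free $\eta_t$ with $t$ even. Repeated trials along the backward walk therefore give $g\le CN$, and the same argument shows that the telescoping sum terminates.

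With $G_k=CN$ for all $k$, the bracket in (\ref{sliding}) is at most $CN^3$. Hence $\mu[f]^2\le CN^3\E(f)$, which proves (\ref{resT}).

\section{Conclusion}\label{concl}

We have determined, up to constant factors, how the transport of an ideal chain through a net depends on its length.

\begin{description}
\item[Single membrane] The escape time is of order $N^{5/2}$, as predicted in~\cite{YD}. The permeability is of order $N^{-2}\ln N$, and exceeds the value deduced there by an unbounded factor. A chain need not pass through a typical entangled state in order to cross. The current of section~\ref{lower} uses only conformations with $O(N^{2/5})$ crossings. These are a vanishing fraction of the entangled conformations, yet they suffice to carry a flux of the full order.

\item[Intermediate spacing] For $\sqrt N\le d\le N/\ln N$ we have $\Dz\asymp dN^{-2}\ln N$ and $\Dxy/\Dz\asymp N/(d\ln N)$. At $d\approx2\sqrt N$ the time $d^2/2\Dz$ needed to diffuse by one spacing is of order $N^{5/2}/\ln N$. It is shorter than the escape time, so the two cannot be identified.

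\item[Large spacing] For $d\ge N/\ln N$ both diffusion constants are of the Rouse order $1/N$.
\end{description}

Several questions remain. We have not found the prefactors, and for $d<\sqrt N$ we have only an upper bound on $\Dz$. The mesh size is one bond length throughout, and excluded volume and motion of the net are absent. The results are asymptotic, so they do not conflict with the simulations of~\cite{YD}, which measured a harmonic mean of passage times for $N\le80$.

\end{document}
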